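\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\dlim}{lim}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Derived Limits of Countable and Uncountable Sums, Degree by Degree}
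\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergfalk proved that $\dlim^1\A=0$ if and only if $\dlim^1\A_\kappa=0$ for all infinite $\kappa$. We determine the possible sets of degrees in which this equivalence holds: relative to two supercompact cardinals, they are exactly the sets containing $1$. More precisely, for each set $S$ of integers greater than $1$ we construct a model with a cardinal $\rho>\aleph_0$ such that, for $n\geq1$, $\dlim^n\A_\kappa\neq0$ if and only if $n\in S$ and $\kappa\geq\rho$. We also show, relative to a strongly compact cardinal, that the continuum hypothesis is compatible with the equivalence holding in every degree.
\end{abstract}

\section{Introduction}

A homology theory is \emph{additive} if it takes topological sums to direct sums. For strong homology $\overline{H}_*$, the basic test case is the sum $Y^{(k)}_\kappa$ of $\kappa$ copies of the $k$-dimensional Hawaiian earring. For $0<p<k$, additivity requires $\overline{H}_p(Y^{(k)}_\kappa)$ to vanish, while
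\begin{equation}\label{e:earring}
\overline{H}_p(Y^{(k)}_\kappa)\cong\dlim^{k-p}\A_\kappa
\end{equation}
for an inverse system $\A_\kappa$ of abelian groups indexed by $\omega^\kappa$ (see \cite{MP} and \cite[\S5]{Be}). We call $\kappa$ the \emph{width} of the system and write $\A$ for $\A_\omega$. Bannister \cite{Ba2} showed that this test is decisive: strong homology is additive on the locally compact metric spaces of weight at most $\kappa$ exactly when $\dlim^n\A_\kappa=0$ for all $n\geq1$.

These groups depend on the ambient set theory. The group $\dlim^1\A$ is nonzero under the continuum hypothesis (CH) \cite{MP} and zero under the Proper Forcing Axiom \cite{DSV}. Each $\dlim^n\A$ can be nonzero \cite{VV}, and these groups can all be nonzero at once \cite{CL,BM}. They can also all vanish \cite{BL,BHL}, and so can the groups $\dlim^n\A_\kappa$, $n\geq 1$, for any $\kappa$ fixed in advance \cite{Ba1}.

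In degree one the width makes no difference. The main theorem of Bergfalk's paper \cite[Theorem 5.1]{Be} is the case $n=1$ of the statement
\begin{equation*}\tag{$\mathrm{B}_n$}
\dlim^n\A=0\quad\text{if and only if}\quad\dlim^n\A_\kappa=0\text{ for all infinite }\kappa,
\end{equation*}
and the first question in that paper asks about $n>1$. Bergfalk and Casarosa \cite{BC} showed that in the constructible universe $(\mathrm{B}_n)$ fails for every $n>1$. There $\dlim^n\A_\kappa$ is nonzero whenever cardinality permits. This leaves open how the statements $(\mathrm{B}_n)$ are related. Does a failure in one degree force failures in higher degrees, or in lower ones? Can $(\mathrm{B}_n)$ fail for exactly one $n$?

We show that Bergfalk's theorem is the only constraint. Let $S$ be any set of integers greater than $1$. Our main result, Theorem~\ref{main}, produces from two supercompact cardinals a model with an inaccessible cardinal $\rho$ such that, for all $n\geq1$ and all infinite $\kappa$,
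\[
\dlim^n\A_\kappa\neq0\quad\text{if and only if}\quad n\in S\text{ and }\kappa\geq\rho.
\]
In this model $(\mathrm{B}_n)$ fails exactly for $n\in S$. The difficulty is to create classes in the degrees in $S$ while creating none in any other degree, at any width.

Section 2 fixes notation. In section 3 we show that adding strongly compact many Cohen subsets of $\nu$ confines every class, in every degree and width, to fewer than $\nu$ coordinates. For $\nu=\omega_1$ this gives a model of CH in which every $(\mathrm{B}_n)$ holds. The use of Cohen generic functions to trivialize cocycles comes from \cite{BHL} and \cite{Ba1}, and the use of large cardinals to homogenize them from \cite{BL}. In section 4 we construct subalgebras of the algebra adding Cohen subsets of $\rho$, by operations modeled on the suspension and the wedge of spaces. In section 5 we compute the derived limits in the corresponding intermediate models. The idea of locating incompactness in an intermediate model, below an extension in which $\rho$ is still large, is Kunen's \cite{Ku}. Section 6 records what remains open. Our reference for forcing and large cardinals is \cite{Jech}.

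\section{Background and Notation}

Let $B$ be a set. For $f:B\to\omega$ let $I_f=\{(b,m)\in B\times\omega\mid m<f(b)\}$. The sets $\{b\}\times\omega$ are called \emph{columns}. For $J\subseteq B\times\omega$, let $A(J)$ be the group of finitely supported functions $J\to\Z$; we extend such functions by zero whenever convenient. The system $\A_B$ consists of the groups $A(I_f)$ and the restriction maps between them, with $\omega^B$ ordered pointwise.

We compute derived limits by \v{C}ech complexes. Let $Q$ be an indexed family of functions $B\to\omega$; we do not distinguish notationally between an index and its function. For a tuple $\vec q$ from $Q$, let $I_{\vec q}=\bigcap_iI_{q_i}$, and let $\vec q^{\,i}$ be $\vec q$ without its $i$th entry. Put
\[
C^n(Q)=\prod_{\vec q\in Q^{n+1}}A(I_{\vec q}),\qquad
(\delta c)(\vec q)=\sum_i(-1)^ic(\vec q^{\,i})\res I_{\vec q},
\]
with $C^{-1}(Q)=0$, and write $H^n(Q)$ for the cohomology. The following facts are standard (see \cite{Jen} and \cite[\S2]{BL}).
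\begin{enumerate}
\item[(i)] If every member of $Q$ lies below a member of the subfamily $Q'$, then $H^n(Q)\cong H^n(Q')$.
\item[(ii)] $H^n(\omega^B)\cong\dlim^n\A_B$.
\item[(iii)] If $Q$ is an increasing $\omega$-sequence, then $H^n(Q)=0$ for $n\geq1$, since these are the derived limits of a tower of surjections.
\end{enumerate}
If $Q$ contains the constant functions, then $H^0(Q)$ is the group of functions $B\times\omega\to\Z$ which have finite support on each $I_q$. For $X\subseteq B$, the complex $C(Q)$ is the direct sum of its restrictions to the columns in $X$ and to those outside $X$. In particular $\dlim^n\A_X$ is a direct summand of $\dlim^n\A_B$.

For a complete Boolean algebra $\BB$ and a set $G$, let $G[\BB]$ be the set of $\BB$-names for elements of $\check G$, modulo forced equality. We identify such a name $y$ with the function $g\mapsto\bv{y=g}$. If $G$ is an abelian group then so is $G[\BB]$. Automorphisms of $\BB$ act on $G[\BB]$, and the assignment $\BB\mapsto G[\BB]$ preserves inclusions and intersections of complete subalgebras. \emph{Subalgebra} will always mean complete subalgebra, and a poset is replaced by its completion where necessary. We write $\Fn(Z,G,\nu)$ for the poset of partial functions from $Z$ to $G$ of size less than $\nu$.

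Finally we recall Laver's theorem \cite{La}: if $\rho$ is supercompact, then in some forcing extension it is \emph{indestructible}, meaning that it is supercompact and remains so after any $\rho$-directed closed forcing. For any given $\theta<\rho$, the preparatory forcing can be taken to be $\theta^+$-directed closed. Preparing first $\theta$ and then $\rho$, we can therefore make two supercompact cardinals $\theta<\rho$ both indestructible.

\section{Cohen forcing and the supports of cocycles}

Throughout this section $\nu=\nu^{<\nu}$ is an infinite regular cardinal and $\theta>\nu$ is strongly compact. Write $\CC(Z)=\Fn(Z,\omega,\nu)$ and $\CC=\CC(\theta)$, and let $\dot r$ name the generic function $\theta\to\omega$. These posets are $\nu$-closed and $\nu^+$-cc.

\begin{thm}\label{support}
In $V^{\CC}$, for every $n$ and $\kappa$, the group $\dlim^n\A_\kappa$ is the union of its summands $\dlim^n\A_X$ with $X\in[\kappa]^{<\nu}$.
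\end{thm}

\begin{cor}\label{CH}
Assume CH and let $\nu=\omega_1$. Then in $V^\CC$, CH holds, and for all $n\geq1$ and all infinite $\kappa$ we have $\dlim^n\A_\kappa\neq0$ if and only if $n=1$.
\end{cor}

\begin{proof}
The forcing preserves CH. Hence $\dlim^1\A\neq0$ by \cite{MP}, and $\dlim^n\A=0$ for $n\geq2$ by \cite[Corollary 3.6]{Be}. The first group is a summand of each $\dlim^1\A_\kappa$, and Theorem~\ref{support} handles the higher degrees.
\end{proof}

Theorem~\ref{support} is the case of the next lemma in which $Y$ is the partition of $\kappa$ into singletons and $Q$ lists all nice names for elements of $\omega^\kappa$. Section 5 will need partitions with infinite cells.

\begin{lem}\label{transfer}
Let $Y$ be a partition of a set $B$, and let $Q$ be a family of $\CC$-names for functions $B\to\omega$ which are constant on each cell of $Y$. Suppose that
\begin{enumerate}
\item[$(*)$] for all $s\in[Y]^{<\theta}$ and $\alpha<\theta$ there are $q\in Q$ and an injection $h:s\to\theta\setminus\alpha$ such that $q$ is forced to take the value $\dot r(h(y))$ on each $y\in s$.
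\end{enumerate}
Then in $V^\CC$, for every $n\geq0$, every cocycle in $C^n(Q)$ becomes a coboundary after fewer than $\nu$ cells are discarded.
\end{lem}

\begin{proof}
Fix a name $c$ for an $n$-cocycle and a condition $p_0\in\CC$. Write $[n]=\{0,\dots,n\}$. We will extend $c$ to $n+1$ new generic vertices, and discard the support of its value on the simplex they span.

\medskip\noindent\emph{Step 1: a cube of index sets.}
Let $\cV$ be a fine $\theta$-complete ultrafilter on $\Sigma=[Y\sqcup\theta]^{<\theta}$. For $s\in\Sigma$, choose $q_s$ and $h_s$ by applying $(*)$ to $s\cap Y$ and $\sup(s\cap\theta)+1$. For $\sigma\subseteq[n]$ give $\Sigma^\sigma$ the product ultrafilter, in which the quantifiers ``for $\cV$-almost all $s_k$'' are taken in increasing order of $k$. Let $j_\sigma:V\to M_\sigma$ be the ultrapower. The projections induce commuting elementary embeddings $j_{\sigma\tau}:M_\sigma\to M_\tau$ for $\sigma\subseteq\tau$. These fix every ordinal below $\theta$, and each $M_\sigma$ is closed under sequences of length less than $\theta$. Put
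\[
j=j_{[n]},\qquad Z=j(\theta),\qquad Z_\sigma=\{j_{\sigma[n]}(\beta)\mid\beta<j_\sigma(\theta)\}.
\]
Thus $Z_\varnothing=\theta$, and $Z_\sigma$ consists of the classes of the \emph{$\sigma$-functions}, those functions $\Sigma^{[n]}\to\theta$ which depend only on the coordinates in $\sigma$. We claim that
\begin{equation}\label{e:meet}
Z_\sigma\cap Z_\tau=Z_{\sigma\cap\tau}.
\end{equation}
Suppose that a $\sigma$-function $F$ and a $\tau$-function $F'$ agree almost everywhere, with $\sigma\neq\tau$. Let $k=\min(\sigma\bigtriangleup\tau)$, say $k\in\sigma$. For almost every choice of the coordinates in $\sigma\cap\tau$ below $k$, there is a value of $s_k$ for which $F=F'$ holds for almost all later coordinates. Substituting this value in $F$ gives a $(\sigma\setminus\{k\})$-function almost everywhere equal to $F'$. Induction on $|\sigma\bigtriangleup\tau|$ now gives \eqref{e:meet}.

For $k\leq n$ and $y\in Y$, let $\zeta_k(y)$ be the class of $\vec s\mapsto h_{s_k}(y)$. By fineness, $\zeta_k$ is a well-defined injection of $Y$ into $Z_{\{k\}}\setminus\theta$. By \eqref{e:meet}, $\zeta_k(y)\in Z_\sigma$ if and only if $k\in\sigma$.

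\medskip\noindent\emph{Step 2: extending the cocycle.}
Let $z:Z\to\omega$ be $\CC(Z)$-generic over $V$. We have $j_\sigma(\CC)=\CC(j_\sigma(\theta))$, and the embeddings act pointwise on conditions. So they lift to the extensions of the $M_\sigma$ by the generic functions $z\circ j_{\sigma[n]}$. Let $q^*_k\in j(Q)$ be the class of $\vec s\mapsto q_{s_k}$. Its value on the cell $j(y)$ is $z(\zeta_k(y))$. Let $g_k:B\to\omega$ take this same value on $y$, and put $I_\sigma=\bigcap_{k\in\sigma}I_{g_k}$, with $I_\varnothing=B\times\omega$.

For $\vec q\in Q^m$ and $\sigma\subseteq[n]$ with $m+|\sigma|=n+1$, define
\[
c(\vec q,\sigma)(x)=j(c)\big(j(\vec q),(q^*_k)_{k\in\sigma}\big)(j(x))
\qquad(x\in I_{\vec q}\cap I_\sigma).
\]
This function has finite support, and $c(\vec q,\varnothing)=c(\vec q)$. By the elementarity of the lifted $j_{\sigma[n]}$, it can be computed from $z\res Z_\sigma$, so it is given by a $\CC(Z_\sigma)$-name. Since $j(c)$ is a cocycle, whenever $m+|\sigma|=n+2$ we have
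\begin{equation}\label{e:join}
\sum_{i<m}(-1)^ic(\vec q^{\,i},\sigma)+(-1)^m\sum_{i<|\sigma|}(-1)^ic(\vec q,\sigma^i)=0
\quad\text{on }I_{\vec q}\cap I_\sigma.
\end{equation}

Back in $V$, choose $p\leq p_0$ in $\CC(Z)$ deciding $c(\varnothing,[n])$. Discard the cells on which this function is nonzero, and also each cell $y$ for which some $\zeta_k(y)$ lies in $\dom p$. This removes fewer than $\nu$ cells. It suffices to show that $p\res\theta$ forces what remains of $c$ to be a coboundary.

So work in $V[r]$, where $r\supseteq p\res\theta$ is $\CC$-generic. Fix the coordinates in $\theta\cup\dom p$ according to $r\cup p$, and delete them from $Z$ and from each $Z_\sigma$. Now $Z_\varnothing=\varnothing$, each $c(\vec q,\sigma)$ is a $\CC(Z_\sigma)$-name over $V[r]$, the relations \eqref{e:meet} and \eqref{e:join} persist, and $c(\varnothing,[n])=0$.

\medskip\noindent\emph{Step 3: a double complex.}
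For a nonempty tuple $\vec q$, let $E^l(\vec q)$ be the group of families $(e_\sigma)$, indexed by the $l$-element sets $\sigma\subseteq[n]$, in which $e_\sigma$ is a $\CC(Z_\sigma)$-name for an element of $A(I_{\vec q}\cap I_\sigma)$. Names are taken modulo forced equality. Alternating sums of restrictions give a complex
\begin{equation}\label{e:link}
0\to A(I_{\vec q})=E^0(\vec q)\xrightarrow{\partial}E^1(\vec q)\xrightarrow{\partial}\cdots\xrightarrow{\partial}E^{n+1}(\vec q).
\end{equation}
In Step 4 we show that it is exact at $E^l(\vec q)$ for all $l\leq n$. Granting this, consider the first-quadrant double complex $\prod_{\vec q\in Q^{m+1}}E^l(\vec q)$ with total differential $\delta+(-1)^{m+1}\partial$. Its total cohomology vanishes in degree $n$. By \eqref{e:join} and the vanishing of $c(\varnothing,[n])$, the $c(\vec q,\sigma)$ with $\vec q$ nonempty form a total $n$-cocycle, which is therefore a coboundary. Projection to $l=0$ is a chain map to $C(Q)$ which takes this cocycle to $c$. So $c$ is a coboundary.

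\medskip\noindent\emph{Step 4: exactness of \eqref{e:link}.}
Let $e=(e_\sigma)\in E^l(\vec q)$ satisfy $\partial e=0$, where $l\leq n$. Let $f$ be the minimum of the functions in $\vec q$, so that $I_{\vec q}=I_f$. Take an elementary submodel $\fM$ of a large $H(\chi)$ which has size $\nu$, includes $\nu+1$, is closed under sequences of length less than $\nu$, and contains $e$, $f$, $Y$, the $Z_\sigma$ and the $\zeta_k$. By the chain condition, every antichain of $\CC(Z)$ in $\fM$ is a subset of $\fM$. In particular the support of each $e_\sigma$ is forced to be a subset of $\fM$.

Call $w:Z\cap\fM\to\omega$ \emph{$\fM$-generic} if it extends a member of every maximal antichain in $\fM$. Such a $w$ determines a value $e_\sigma[w]$, depending only on $w\res Z_\sigma$, and a value $I_\sigma[w]$ for $I_\sigma\cap\fM$. At each point of $I_{[n]}[w]\cap I_f$, the family $(e_\sigma[w])$ satisfies all the cocycle identities.

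By $\nu$-closure there is an $\fM$-generic $w$ in $V[r]$. For each cell $y$, let $u_y$ be the permutation of $\omega$ which interchanges $m$ and $m+f(y)$ for all $m<f(y)$. For $K\subseteq[n]$, obtain $w_K$ from $w$ by applying $u_y$ at the coordinate $\zeta_k(y)$, for all $k\in K$ and all cells $y\in\fM$. This is induced by an automorphism lying in $\fM$, so $w_K$ is $\fM$-generic. Every point of $I_f\cap\fM$ lies in $I_{[n]}[w_K]$ for some $K$: if its cell is $y$, take $K=\{k\mid w(\zeta_k(y))<f(y)\}$.

If $l=0$, this already shows that $e=0$. If $l\geq1$, partition $I_f\cap\fM$ into sets $J_K\subseteq I_{[n]}[w_K]$. There are finitely many of them, so it suffices to show that $e\res J_K$ is a coboundary for a fixed $K$.

Let $z$ be $\CC(Z)$-generic over $V[r]$. For $\tau\subseteq[n]$ let $z^\tau:Z\cap\fM\to\omega$ agree with $z$ on $Z_\tau$ and with $w_K$ elsewhere. Since $w_K\in V[r]$, the product lemma shows that $z^\tau$ is $\fM$-generic. Define the finitely supported functions
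\[
e^{\tau}_\sigma=\sum_{\upsilon\subseteq\tau}(-1)^{|\tau\setminus\upsilon|}\,e_\sigma[z^\upsilon]\res J_K .
\]
They have the following properties.
\begin{enumerate}
\item[(a)] $e^\tau_\sigma$ depends only on $z\res Z_\tau$, and $\sum_{\tau\subseteq[n]}e^\tau_\sigma=e_\sigma\res J_K$.
\item[(b)] $e^\tau_\sigma=0$ unless $\tau\subseteq\sigma$. Indeed, by \eqref{e:meet}, $e_\sigma[z^\upsilon]$ depends only on $\upsilon\cap\sigma$.
\item[(c)] For fixed $\tau$, the family $(e^\tau_\sigma)_\sigma$ satisfies all the cocycle identities at each point of $J_K\cap I_\tau$. Indeed, such a point lies in $I_{[n]}[z^\upsilon]$ for every $\upsilon\subseteq\tau$.
\end{enumerate}
Extend the lower index of $e^\tau_\sigma$ to arbitrary tuples by alternation. For each $\tau\neq[n]$ choose $k(\tau)\in[n]\setminus\tau$. For $|\sigma|=l-1$ put
\[
b_\sigma=\sum_{\tau\subseteq\sigma}e^\tau_{(k(\tau),\sigma)}\res I_\sigma .
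\]
By (a), this defines an element $b\in E^{l-1}(\vec q)$. Let $|\sigma|=l$; then $\sigma\neq[n]$. Using (b), (c) and (a) in turn, we have on $J_K\cap I_\sigma$
\[
(\partial b)_\sigma=\sum_{\tau\subseteq\sigma}\sum_{i<l}(-1)^ie^\tau_{(k(\tau),\sigma^i)}
=\sum_{\tau\subseteq\sigma}e^\tau_\sigma=e_\sigma .\qedhere
\]
\end{proof}

\begin{cor}\label{finite}
In Lemma~\ref{transfer}, suppose that $\nu=\omega$ and that $Q$ contains the constant functions. Then in $V^\CC$ we have $H^n(Q)=0$ for all $n\geq1$, and each element of $H^0(Q)$ vanishes outside finitely many cells.
\end{cor}

\begin{proof}
On a union of finitely many cells the constant functions are cofinal in $Q$. Apply the lemma together with facts (i) and (iii).
\end{proof}

\section{Subalgebras of a Cohen algebra}

In this section $\rho$ is an indestructible supercompact cardinal, $\mu=(2^\rho)^+$, and $L$ is the free abelian group of rank $\rho$. Let $\UU$ be the completion of $\Fn(\mu,L,\rho)$. This poset is $\rho$-directed closed and $\rho^+$-cc, and $|\UU|=\mu=\mu^\rho$. Let $x_\xi\in L[\UU]$ be the $\xi$th coordinate of the generic function. Let $\UU_\xi$ be the subalgebra generated by the coordinates below $\xi$.

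Let $T$ be the set of strictly increasing $\omega$-sequences from $\rho$. It has size $\rho$ and is unchanged by $\UU$. Call a $\rho$-complete ultrafilter $\cU$ on $T$ \emph{homogeneous} if, for every $X\subseteq\rho$, the range of $\cU$-almost every $t$ is either contained in $X$ or disjoint from $X$.

Such ultrafilters exist in $V^\UU$. Indeed, take a nonprincipal $\rho$-complete ultrafilter $\cU_0$ on $\rho$. The sets $T\cap X^\omega$, for $X\in\cU_0$, generate a proper $\rho$-complete filter, and strong compactness extends it to a $\rho$-complete ultrafilter. Given a name $\dot\cU$ for a homogeneous ultrafilter and an abelian group $G$, put
\[
N_{\dot\cU}(G)=\big\{(e_t)_{t\in T}\in G[\UU]^T\;\big|\;\Vdash\{t\mid e_t=0\}\in\dot\cU\big\}.
\]

\begin{defin}
A subalgebra $\BB\subseteq\UU$ is \emph{$2$-spherical} if there are a name $\dot\cU$ for a homogeneous ultrafilter and automorphisms $\pi_t$ $(t\in T)$ of $\UU$ such that $\BB$ is their algebra of common fixed points and, for every abelian group $G$, the map $y\mapsto(\pi_ty-y)_{t\in T}$ yields an exact sequence
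\begin{equation}\label{e:seed}
0\to G[\BB]\to G[\UU]\to N_{\dot\cU}(G)\to0 .
\end{equation}
For $n\geq2$, $\BB$ is \emph{$(n+1)$-spherical} if there are an $n$-spherical $\BB'$ and subalgebras $\WW^+,\WW^-\subseteq\BB'$, each isomorphic to $\UU$, such that $\BB=\WW^+\cap\WW^-$ and, for every $G$, the diagonal and difference maps yield an exact sequence
\begin{equation}\label{e:susp}
0\to G[\BB]\to G[\WW^+]\oplus G[\WW^-]\to G[\BB']\to0 .
\end{equation}
\end{defin}

The image of an $n$-spherical algebra under an automorphism of $\UU$ is again $n$-spherical: transport the witnesses, including $\dot\cU$. Sequence \eqref{e:susp} will play the role of the Mayer--Vietoris sequence of a suspension. The following theorem supplies a wedge of spheres.

\begin{thm}\label{wedge}
For every set $S$ of integers greater than $1$ there are $n$-spherical algebras $\BB_n$ $(n\in S)$ such that, with $\KK=\UU\cap\bigcap_{n\in S}\BB_n$, the sequence
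\begin{equation}\label{e:wedge}
0\to G[\KK]\to G[\UU]\to\prod_{n\in S}G[\UU]/G[\BB_n]\to0
\end{equation}
is exact for every abelian group $G$.
\end{thm}

All the automorphisms we need are of one kind.

\begin{lem}\label{shear}
If $e_\xi\in L[\UU_\xi]$ for each $\xi<\mu$, then $\UU$ has an automorphism $\pi$ with $\pi(x_\xi)=x_\xi+e_\xi$ for all $\xi$.
\end{lem}

\begin{proof}
Call a condition $p$ \emph{closed} if $p\res\xi$ decides $e_\xi$ for every $\xi\in\dom p$. An $\omega$-step closure argument shows that the closed conditions are dense. For closed $p$, let $p^*$ have the same domain as $p$, with $p^*(\xi)$ equal to $p(\xi)$ plus the value decided for $e_\xi$.

The map $p\mapsto p^*$ preserves order. It also preserves incompatibility: if $\xi$ is the least coordinate at which $p$ and $p'$ conflict, then they decide $e_\xi$ in the same way, so their images conflict at $\xi$.

Its range is dense. Given a condition $q$, run through the $\xi\in\dom q$ in increasing order, taking unions at limits. At stage $\xi$, extend the condition built so far below $\xi$ to decide $e_\xi$, say as $a$, and then give it the value $q(\xi)-a$ at $\xi$. Any closed extension $p$ of the result satisfies $p^*\leq q$.

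Hence $p\mapsto p^*$ extends to an automorphism of $\UU$. It takes $x_\xi+e_\xi$ to $x_\xi$, and we let $\pi$ be its inverse.
\end{proof}

The chain condition gives two further observations.

\begin{obs}\label{lift}
Given at most $\rho$ elements of $G[\BB]$, where $\BB\subseteq\UU$, there is a homomorphism $L\to G$ along which they all lift to $L[\BB]$, in such a way that each lift is forced to be zero whenever the original is.
\end{obs}

\noindent Their possible values generate a subgroup of size at most $\rho$. Map $L$ onto it, and use a set-theoretic section which preserves $0$. Consequently, surjectivity in \eqref{e:seed}, \eqref{e:susp} and \eqref{e:wedge} need only be checked for $G=L$.

\begin{obs}\label{list}
Let $|\Delta|\leq\rho$, let $\mathcal E$ be a subgroup of $L[\UU]^\Delta$, and let $F\subseteq\mu$ be unbounded. Then $\mathcal E$ can be listed, with repetitions, as $(e_\xi)_{\xi<\mu}$, so that every term of $e_\xi$ lies in $L[\UU_\xi]$ and $e_\xi=0$ for $\xi\notin F$.
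\end{obs}

\noindent This holds because $|\mathcal E|\leq\mu$, $\mu$ is regular, and each member of $\mathcal E$ has all its terms in some $L[\UU_\xi]$. We call this \emph{listing $\mathcal E$ along $F$}.

\begin{proof}[Proof of Theorem~\ref{wedge}]
Partition $\mu$ into unbounded sets $F_1,F_2,\dots$, and let $R_n=\mu\setminus(F_2\cup\dots\cup F_n)$. We first construct, for each $n\geq2$, an $n$-spherical $\KK_n$ with $x_\xi\in L[\KK_n]$ for all $\xi\in R_n$.

Fix a name $\dot\cU$ for a homogeneous ultrafilter, and list $N_{\dot\cU}(L)$ along $F_2$ as $(e_{\xi,t})_{t\in T}$, $\xi<\mu$. By Lemma~\ref{shear} there are automorphisms $\pi_t$ with $\pi_t(x_\xi)=x_\xi+e_{\xi,t}$. Let $\KK_2$ be their algebra of common fixed points. For $\xi\in R_2$, the name $x_\xi$ is fixed by every $\pi_t$.

We check that the map in \eqref{e:seed} takes values in $N_{\dot\cU}(G)$. Let $y\in G[\UU]$, and let the condition $p$ force $y=g$. Then
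\[
p\wedge\bigwedge_{\xi\in\dom p}\bv{e_{\xi,t}=0}\;\leq\;
\bigwedge_{\xi\in\dom p}\bv{x_\xi+e_{\xi,t}=p(\xi)}\;=\;\pi_t(p)\;\leq\;\bv{\pi_ty=g}.
\]
Since $|\dom p|<\rho$ and $\dot\cU$ is $\rho$-complete, $p$ forces $\pi_ty=y$ for $\dot\cU$-almost all $t$. Such $p$ are dense, as required. The kernel of the map is $G[\KK_2]$. For $G=L$ it is onto, because it sends $x_\xi$ to $(e_{\xi,t})_t$. So $\KK_2$ is $2$-spherical.

Given $\KK_n$, list $L[\KK_n]$ along $F_{n+1}$ as $(e_\xi)$. Let $\WW^+$ be generated by the $x_\xi$ for $\xi\in R_n$, and $\WW^-$ by the $x_\xi+e_\xi$ for $\xi\in R_n$. Both are subalgebras of $\KK_n$. The first is isomorphic to $\UU$, and so is the second by Lemma~\ref{shear}. Every element of $L[\KK_n]$ has the form $(x_\xi+e_\xi)-x_\xi$ with $\xi\in R_n$. So $\KK_{n+1}=\WW^+\cap\WW^-$ is $(n+1)$-spherical. For $\xi\in R_{n+1}$ we have $e_\xi=0$, and hence $x_\xi\in L[\KK_{n+1}]$.

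Finally, list $L[\UU]^S$ along $F_1$ as $(e_{\xi,n})_{n\in S}$, $\xi<\mu$. Let $\BB_n$ be the image of $\KK_n$ under the automorphism taking each $x_\xi$ to $x_\xi-e_{\xi,n}$. For $\xi\in F_1$ and every $n\in S$ we have $x_\xi\in L[\KK_n]$, so $x_\xi\equiv e_{\xi,n}$ modulo $L[\BB_n]$. This proves surjectivity in \eqref{e:wedge}. Exactness at the other terms is immediate.
\end{proof}

\section{Separating $\dlim^n\A$ from $\dlim^n\A_\kappa$}

\begin{thm}\label{main}
Let $\theta<\rho$ be supercompact cardinals, and let $S$ be any set of integers greater than $1$. There is a forcing extension in which $\rho$ is inaccessible and, for all $n\geq1$ and all infinite cardinals $\kappa$,
\[
\dlim^n\A_\kappa\neq0\quad\text{if and only if}\quad n\in S\text{ and }\kappa\geq\rho.
\]
\end{thm}

\begin{cor}\label{degrees}
Assume that there are two supercompact cardinals. A set of positive integers equals $\{n\mid(\mathrm B_n)\text{ holds}\}$ in some forcing extension if and only if it contains $1$.
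\end{cor}

\begin{cor}\label{topology}
In the model of Theorem~\ref{main}, strong homology is additive on the locally compact metric spaces of weight less than $\rho$. For $\kappa\geq\rho$ and $0<p<k$, $\overline H_p$ is additive on the sum $Y^{(k)}_\kappa$ if and only if $k-p\notin S$.
\end{cor}

Corollary~\ref{degrees} follows from Theorem~\ref{main} and \cite[Theorem 5.1]{Be}. Corollary~\ref{topology} follows from \eqref{e:earring} and the theorem of \cite{Ba2} quoted in the introduction.

To prove Theorem~\ref{main}, first make $\theta$ and $\rho$ indestructible, and call the resulting model $V$. Take $\UU$, $\BB_n$ and $\KK$ from Theorem~\ref{wedge}. Let $\CC=\Fn(\theta,\omega,\omega)$, the poset of section 3 for $\nu=\omega$. \emph{Our model is $V^{\KK\times\CC}$.}

Since $\UU$ adds no sequences of ordinals of length less than $\rho$, this model has the same sets of rank below $\rho$ as $V^\CC$, and $\rho$ is inaccessible in it. By Corollary~\ref{finite}, $\dlim^n\A_\kappa=0$ there for all $n\geq1$ and $\kappa<\rho$. From now on fix $\kappa\geq\rho$.

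We compute in $V$, with groups of names. Let $\Gamma=A(\kappa\times\omega)[\CC]$. Let $\Lambda$ be the group of $\CC$-names, modulo forced equality, for functions $\kappa\times\omega\to\Z$ with only finitely many nonzero columns. As $\CC$ is ccc, $\Gamma$, $\Lambda$ and $\omega[\CC]$ are unchanged by $\UU$. Let $\cP$ be the set of $\KK$-names, modulo forced equality, for functions $\kappa\to\omega[\CC]$. In $V^{\KK\times\CC}$ it indexes all of $\omega^\kappa$.

Let $\KK\subseteq\BB\subseteq\UU$. Then $\Gamma[\BB]$ is the group of $\BB\times\CC$-names for elements of $A(\kappa\times\omega)$. Two kinds of commuting idempotents act on it:
\begin{itemize}
\item for $q\in\cP$, the restriction $\varepsilon_q$ to $I_q$;
\item for a condition $p\in\KK\times\CC$, the operator $\varepsilon_p$ which leaves a name unchanged below $p$ and makes it zero below the complement of $p$.
\end{itemize}
By a \emph{module} we mean an abelian group with commuting idempotents $\varepsilon_q$, $\varepsilon_p$ so indexed. A module $M$ is \emph{full} if $\varepsilon_pM\neq0$ for every condition $p$. For $G=\Gamma$, the sequences \eqref{e:seed}, \eqref{e:susp} and \eqref{e:wedge} are sequences of modules, provided that $\KK\subseteq\BB$. In the case of \eqref{e:seed} this is because the $\pi_t$ then fix $\KK$ pointwise.

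To a module $M$ associate the \v{C}ech complex with terms
\[
\prod_{\vec q\in\cP^{k+1}}\varepsilon_{q_0}\cdots\varepsilon_{q_k}M,
\]
and let $\cH^k(M)$ be its cohomology, again a module. Taking the image of an idempotent is exact and commutes with products. So the $\cH^k$ commute with products and take short exact sequences to long exact sequences. Put
\[
h^k(\BB)=\cH^k(\Gamma[\BB]).
\]
By the maximum principle, $h^k(\BB)$ is the group of $\BB\times\CC$-names for elements of $H^k(\cP)$, as computed in $V^{\BB\times\CC}$. By facts (i) and (ii), it therefore remains to prove that, for $k\geq1$,
\begin{equation}\label{e:goal}
h^k(\KK)\text{ is full if }k\in S,\text{ and is zero otherwise.}
\end{equation}

\begin{lem}\label{acyclic}
Let $\KK\subseteq\BB\subseteq\UU$. Then $h^0(\BB)=\Lambda[\BB]$. If $\BB\cong\UU$, then $h^k(\BB)=0$ for all $k\geq1$.
\end{lem}

\begin{proof}
If $\BB\cong\UU$, then $\theta$ is strongly compact in $V^\BB$. There the family indexed by $\cP$ includes all the $\CC$-names from $V$, so it satisfies $(*)$ for the partition of $\kappa$ into singletons. Corollary~\ref{finite} gives both assertions. For general $\BB$, an element of $H^0(\cP)$ in $V^{\BB\times\CC}$ remains one in $V^{\UU\times\CC}$, and so has only finitely many nonzero columns.
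\end{proof}

The next lemma is the source of all our nonzero classes. A homogeneous ultrapower contains infinitely many columns which no function from the original model can tell apart. This enlarges $H^0$ and has no effect in higher degrees.

\begin{lem}\label{null}
Let $\dot\cU$ name a homogeneous ultrafilter, and write $N=N_{\dot\cU}$. Then $\cH^0(N(\Gamma))=N(\Lambda)$, the module $\cH^1(N(\Gamma))$ is full, and $\cH^k(N(\Gamma))=0$ for $k\geq2$.
\end{lem}

\begin{proof}
Let $D=\Gamma[\UU]^T/N(\Gamma)$. By Lemma~\ref{acyclic}, the cohomology of $\Gamma[\UU]^T$ is $\Lambda[\UU]^T$, concentrated in degree $0$. By the long exact sequence it suffices to show that $\cH^k(D)=0$ for $k\geq1$, and that
\begin{equation}\label{e:compare}
\Lambda[\UU]^T\to\cH^0(D)
\end{equation}
has kernel $N(\Lambda)$ and full cokernel.

Work in a generic extension $W$ of $V$ by $\UU$, and let $V_1\subseteq W$ be the induced extension by $\KK$. Let $j:W\to W'$ be the ultrapower by $\cU$, and put $B=j(\kappa)$. The embedding fixes $\CC$ and $\omega[\CC]$, and $W'$ is closed under countable sequences. Hence
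\[
\Gamma^T/\cU\cong j(\Gamma)=A(B\times\omega)[\CC].
\]
Likewise $\Lambda^T/\cU\cong j(\Lambda)$ is the group of $\CC$-names for functions $B\times\omega\to\Z$ with finitely many nonzero columns.

Each $q\in\cP$ is interpreted as a function $\kappa\to\omega[\CC]$ in $V_1$. So $j(q):B\to\omega[\CC]$ is a $\CC$-name for a function $B\to\omega$. By \L o\'s's theorem, $\varepsilon_q$ acts on $j(\Gamma)$ by restriction to $I_{j(q)}$. Let $Q=(j(q))_{q\in\cP}$; this family contains the constant functions. Since $D$ is the group of $\UU$-names for elements of $\Gamma^T/\cU$, the group $\cH^k(D)$ consists of the $\UU\times\CC$-names for elements of $H^k(Q)$. The map \eqref{e:compare} is induced by the quotient map $\Lambda^T\to j(\Lambda)$, followed by the inclusion of $j(\Lambda)$ among the names for elements of $H^0(Q)$. Its kernel is therefore $N(\Lambda)$.

Call $b,b'\in B$ equivalent if they belong to the same sets $j(X)$, where $X$ ranges over the subsets of $\kappa$ in $V_1$. Let $Y$ be the resulting partition of $B$. For $a\in\omega[\CC]$, we have $j(q)(b)=a$ if and only if $b\in j(q^{-1}\{a\})$. So each $j(q)$ is constant on each cell.

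We verify $(*)$ in $W$. Let $s\in[Y]^{<\theta}$ and $\alpha<\theta$. For each pair of distinct cells in $s$, choose a set $X\in V_1$ such that $j(X)$ separates them. The collection of these sets lies in $V_1$, since $W$ has no new sequences of ordinals of length less than $\rho$. As $\theta$ is inaccessible, the collection cuts $\kappa$ into fewer than $\theta$ pieces. In $V_1$, choose $h:\kappa\to\theta\setminus\alpha$ whose nonempty fibers are these pieces. Then $j(h):B\to\theta\setminus\alpha$ is constant on cells and takes distinct values on the cells in $s$. The function $i\mapsto\dot r(h(i))$ is the interpretation of some $q\in\cP$, and $j(q)(b)=\dot r(j(h)(b))$. This proves $(*)$. Since $\theta$ is strongly compact in $W$, Corollary~\ref{finite} gives $\cH^k(D)=0$ for $k\geq1$.

For $m<\omega$, let $b_m\in j(\rho)\subseteq B$ be the class of $t\mapsto t(m)$. The $b_m$ are distinct, and by homogeneity they all lie in one cell. Let $\varphi$ be the characteristic function of $\{(b_m,m)\mid m<\omega\}$. Each member of $Q$ is constant on the $b_m$, so $\varphi$ has finite support on each $I_{j(q)}$. Thus $\varphi\in H^0(Q)$. But $\varphi$ has infinitely many nonzero columns. All this is forced by every condition. So if $\dot\varphi\in\cH^0(D)$ names $\varphi$, then no $\varepsilon_p\dot\varphi$ lies in the image of \eqref{e:compare}, and the cokernel is full.
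\end{proof}

\begin{lem}\label{sphere}
If $\BB\supseteq\KK$ is $n$-spherical, then $h^n(\BB)$ is full, and $h^k(\BB)=0$ for all other $k\geq1$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=2$, take the long exact sequence of \eqref{e:seed} with $G=\Gamma$. In degree $0$ it contains the map $\Lambda[\UU]\to N(\Lambda)$, which is onto by \eqref{e:seed} with $G=\Lambda$. By Lemma~\ref{acyclic}, then, $h^1(\BB)=0$ and $h^{k+1}(\BB)\cong\cH^k(N(\Gamma))$ for $k\geq1$. Now apply Lemma~\ref{null}.

For the inductive step, take the long exact sequence of \eqref{e:susp} with $G=\Gamma$. The map $\Lambda[\WW^+]\oplus\Lambda[\WW^-]\to\Lambda[\BB']$ is onto by \eqref{e:susp} with $G=\Lambda$. By Lemma~\ref{acyclic}, $h^1(\BB)=0$ and $h^{k+1}(\BB)\cong h^k(\BB')$ for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\in S$ let $M_n=\Gamma[\UU]/\Gamma[\BB_n]$. Since $h^1(\BB_n)=0$, Lemma~\ref{acyclic} gives
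\[
\cH^0(M_n)=\Lambda[\UU]/\Lambda[\BB_n],\qquad\cH^k(M_n)\cong h^{k+1}(\BB_n)\quad(k\geq1).
\]
Take the long exact sequence of \eqref{e:wedge} with $G=\Gamma$. The map $h^0(\UU)\to\prod_{n\in S}\cH^0(M_n)$ is onto, by \eqref{e:wedge} with $G=\Lambda$. Hence $h^1(\KK)=0$, and for $k\geq2$ there are module isomorphisms
\[
h^k(\KK)\cong\prod_{n\in S}\cH^{k-1}(M_n)\cong\prod_{n\in S}h^k(\BB_n).
\]
By Lemma~\ref{sphere} the last module is full if $k\in S$ and zero otherwise. This is \eqref{e:goal}.
\end{proof}

\section{Open Problems}

Corollary~\ref{degrees} settles which of the statements $(\mathrm B_n)$ can hold together. Our methods leave the following finer questions unanswered.

\begin{enumerate}
\item \textit{Let $S_0\subseteq S$ be sets of positive integers with $1\notin S\setminus S_0$. Is it consistent that $\dlim^n\A\neq0$ exactly for $n\in S_0$, while $\dlim^n\A_\kappa\neq0$ for some $\kappa$ exactly for $n\in S$?}

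Theorem~\ref{main} gives all cases with $S_0=\varnothing$, and Corollary~\ref{CH} gives $S_0=S=\{1\}$. The part of the question which concerns $\A$ alone is posed in \cite{BM}.

\item \textit{Can the cardinal $\rho$ of Theorem~\ref{main} be replaced by $\aleph_1$ for every $S$, for instance for $S=\{2\}$?}

Lemma~\ref{null} depends on the measurability of $\rho$ in $V^\UU$.

\item \textit{What is the consistency strength of the conclusion of Theorem~\ref{main}?}

The proof uses only that $\theta$ and $\rho$ are strongly compact in $V$ and in $V^\UU$. We make no claim that this hypothesis is optimal.
\end{enumerate}

\end{document}
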